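\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
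\DeclareMathOperator{\wid}{wd}

\title[Recovering a domain from its reciprocal complement]{Recovering an affine domain from its reciprocal complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The \emph{reciprocal complement} $R(D)$ of an integral domain $D$ consists of the finite sums of reciprocals of its nonzero elements. We show that this local ring is often a complete invariant of $D$. Up to inverting Egyptian elements, a polynomial ring in $n\geq 2$ variables over a field is the only domain with its reciprocal complement, and the two rings have the same automorphism group. Over an algebraically closed field, a normal affine domain with a dominant divisor at infinity is determined, among normal affine domains, by its reciprocal complement. If there is only one divisor at infinity and the dimension is at least $3$, no normality is needed.
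\end{abstract}

\maketitle

\section{Introduction}

Given an integral domain $D$, form the ring $R(D)$ of all finite sums $\frac1{f_1}+\cdots+\frac1{f_t}$ with $f_i\in D\setminus\{0\}$. This is the \emph{reciprocal complement} of $D$. Can $D$ be recovered from it?

At first sight one would expect not. The construction was introduced by Epstein \cite{Eps} in response to the notion, due to Guerrieri, Loper and Oman \cite{GLO}, of an \emph{Egyptian} domain, that is, one for which $R(D)$ is the whole fraction field. For such a domain, $\Z$ for instance, only the fraction field survives. Moreover $R(D)$ is always local \cite[Theorem 2.4]{EGL}, however many maximal ideals $D$ has.

Recovery is nevertheless known to be possible in dimension one. Call an element of $D$ \emph{Egyptian} if it lies in $R(D)$. Guerrieri \cite[Theorem 6.1]{Gue} proved that $R(D)$ is a DVR exactly when inverting the nonzero Egyptian elements turns $D$ into a polynomial ring in one variable over a field. Spirito \cite[Theorem 2.1]{SpiC} proved that an affine curve is non-Egyptian exactly when it has one place at infinity, and that the integral closure of $R(D)$ is then the valuation ring of that place. Thus $R(D)$ determines the normalization of such a curve.

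In higher dimension $R(D)$ is far more complicated. Epstein, Guerrieri and Loper \cite{EGL} showed that $R(K[X_1,\ldots,X_n])$ has dimension $n$ and, for $n\geq2$, is neither coherent nor integrally closed. Later work has treated prime ideals and dimension \cite{Gue,EG}, criteria for membership \cite{EE}, and the dimension of $R(D)$ for various surfaces \cite{SpiS}; see \cite{EG} for a survey. We know of no earlier result recovering an affine domain of dimension greater than one from its reciprocal complement.

Here we prove such results in every dimension and characteristic. Our main results are the following, the first two of which hold over any field $K$.
\begin{itemize}
\item If $n\geq2$ and $T$ is any domain with $R(T)=R(K[X_1,\ldots,X_n])$, then inverting the nonzero Egyptian elements of $T$ yields exactly $K[X_1,\ldots,X_n]$ (see Theorem~\ref{thm:poly}). This extends Guerrieri's characterization of polynomial rings to any finite number of variables.
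\item For $n\geq 2$, the rings $K[X_1,\ldots,X_n]$ and $R(K[X_1,\ldots,X_n])$ have the same automorphism group (see Corollary~\ref{cor:aut}).
\end{itemize}
For the others, $D$ and $T$ are finitely generated domains over an algebraically closed field $K$. A \emph{dominant degree} on $D$ is the pole order along a divisor at infinity that bounds all other pole orders up to constant factors (see Section~\ref{sec:dom}). It exists whenever $D$ has \emph{one divisor at infinity}. This is the case for positively graded domains, for hypersurfaces with irreducible leading form, and for complements of irreducible ample divisors in normal projective varieties. For curves, both conditions are equivalent to being non-Egyptian.
\begin{itemize}
\item If $D$ has a dominant degree and $R(T)=R(D)$, then $D\cap T$ has finite codimension in both $D$ and $T$. In particular, $D$ and $T$ have the same normalization (see Theorem~\ref{thm:main}).
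\item If $D$ has one divisor at infinity, $\dim D\geq3$ and $R(T)=R(D)$, then $T=D$ (see Theorem~\ref{thm:exact}).
\item If $D$ has a dominant degree and $D$, $T$ are normal, then every ring isomorphism $R(T)\to R(D)$ comes from an isomorphism $T\to D$ (see Corollary~\ref{cor:iso}).
\item A projective variety of dimension at least $2$ is determined up to projective equivalence by the reciprocal complement of its homogeneous coordinate ring (see Corollary~\ref{cor:cones}).
\item In place of a dominant degree, it is not enough to assume that all Egyptian elements are constant (see Example~\ref{ex:nodom}).
\end{itemize}

The key is to study sums of reciprocals in a two-dimensional regular local ring at infinity. Suppose that $R(T)=R(D)$ and that $z\in T$ is a suitable element of large degree. A valuation that omits one value on the local ring shows that, in any expression $1/z=\sum 1/g_i$ with $g_i\in D$, some hypersurface $g_i=0$ must follow $z=0$ very closely. Apply this to $z$ and to $z+x$, where $x\in T$ has at most half the degree of $z$, and subtract. The result is an element of $D$ that approximates $x$ up to a unit independent of $x$. These approximations are good enough to keep $x$ from having poles on $\Spec D$. The idea of excluding elements from $R(D)$ by an omitted value, and the use of valuations adapted to binomials $X^q-Y^p$, come from \cite[Section 5]{EGL}; omitted values also appear in \cite{SpiC}.

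Reciprocal complements were proposed in \cite{EGL} as a new source of non-Noetherian rings. Our results show how large this source is: classifying these local rings includes classifying embedded projective varieties of dimension at least $2$.

\section{Sums of reciprocals near infinity}\label{sec:local}

In this section, we develop the approximation procedure on which the paper rests (see Proposition~\ref{pr:transfer}). Here $K$ is any field and $F$ is an extension of $K$. An equality $R(D)=R(T)$ is always meant inside a common fraction field. A \emph{degree} on $F$ is the negative of a real valuation that is trivial on $K$; thus $\deg 0=-\infty$.

\begin{lemma}\label{lem:positive}
Let $D$ and $T$ be $K$-subalgebras of $F$ with $R(D)=R(T)$. A degree that is positive on $D\setminus K$ is positive on $T\setminus K$.
\end{lemma}

\begin{proof}
Each element of $R(D)$ is a constant plus an element of negative degree. Hence $\deg t\geq0$ for all nonzero $t\in T$. If $\deg t=0$, then $\deg(1/t-c)<0$ for some $c\in K^\times$. So $t-1/c\in T$ has negative degree, and must be zero.
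\end{proof}

\begin{nota}
A \emph{frame} is a pair $(\cO,s)$, where $\cO\supseteq K$ is a two-dimensional regular local ring with fraction field $F$, and $\cO/s\cO$ is a DVR. Its degree is $\deg=-\ord_s$. For $y\in F^\times$, put $\hat y=s^{\deg y}y$. The \emph{residue} $\bar y$ is the image of $\hat y$ in $\Frac(\cO/s\cO)$, and $\mu(y)$ is the value of $\bar y$ under the valuation of $\cO/s\cO$.

If $0\neq y\in\cO[1/s]$, then $\hat y\in\cO$ and $\mu(y)\geq0$, with equality exactly when $y$ is a unit of $\cO[1/s]$. We call $z\in\cO[1/s]$ \emph{transversal} if $\mu(z)=1$. In that case $s$ and $\hat z$ generate the maximal ideal of $\cO$.
\end{nota}

We recall the standard description of monomial valuations. If $s,t$ generate the maximal ideal of $\cO$, each nonzero element of $\cO$ is a finite sum of distinct monomials $s^it^j$ with unit coefficients. For real $\alpha,\beta>0$, the least value of $i\alpha+j\beta$ among these monomials defines a valuation on $F$. If the element has finite value $m$ in $\cO/s\cO$, then $t^m$ is the lowest pure power of $t$ among the monomials.

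For the rest of this section, fix a frame $(\cO,s)$.

\begin{lemma}\label{lem:read}
Let $z$ be transversal, and let $c$ be a unit of $\cO[1/s]$. If $c\in z\cO[1/s]+s^{-e}\cO$, then $\deg c\leq e$.
\end{lemma}

\begin{proof}
Modulo $\hat z$, the ring $\cO$ becomes a DVR with uniformizer $s$. The image of $c=s^{-\deg c}\hat c$ has value $-\deg c$, and by hypothesis this value is at least $-e$.
\end{proof}

\begin{lemma}\label{lem:pole}
Let $A\subseteq\cO[1/s]$ be a subring whose nonzero elements have nonnegative degree. Let $y\in F^\times$ satisfy $\mu(y)>0$ and $1/y\in R(A)$. Then some nonzero $g\in A$ has $\mu(g)>0$ and $\deg g\leq\deg y$.
\end{lemma}

\begin{proof}
Suppose not, and write $1/y=\sum1/g_i$ with $g_i\in A$. The terms with $\mu(g_i)=0$ lie in $\cO$; let $y_0$ be their sum. The other terms have degree less than $\deg(1/y)$. So $y_0$ and $1/y$ have the same degree and residue. This is impossible, since $\mu(y_0)\geq0>\mu(1/y)$.
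\end{proof}

\begin{defn}\label{def:type}
Let $d,\eta$ be integers with $\eta\geq0$ and $d>4\eta+1$. A $K$-subalgebra $A$ of $\cO[1/s]$ has \emph{type $(d,\eta)$} if the following hold.
\begin{enumerate}[(a)]
\item $\deg g\geq(d-\eta)\mu(g)$ for all nonzero $g\in A$.
\item $\mu(g)=0$ for all nonzero $g\in A$ with $\deg g<d$.
\item $A$ contains a transversal element $f$ of degree $d$, and $\bar g\in K\bar f$ for all $g\in A$ with $\deg g=d$ and $\mu(g)>0$.
\end{enumerate}
\end{defn}

By (b), Lemma~\ref{lem:read} applies to every element $c\in A$ of degree less than $d$, the case $c=0$ being trivial. We will use this repeatedly.

\begin{lemma}\label{lem:gap}
Let $A$ have type $(d,\eta)$, and let $z$ be transversal of degree $d$. If $1/z=\sum_i1/g_i$ with $g_i\in A$, then $g_i-uz\in s^{-2\eta}\cO$ for some $i$ and some unit $u$ of $\cO$. In particular, this $g_i$ is transversal of degree $d$.
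\end{lemma}

\begin{proof}
Suppose not. Put $\gamma=2\eta+\frac12$. Let $v$ be the monomial valuation with $v(s)=1$ and $v(\hat z)=d-\gamma$, so that $v(1/z)=\gamma$. We claim that $v(1/g)>\gamma$ for each $g=g_i$ with $\mu(g)>0$.

The monomial $\hat z^{\mu(g)}$ occurs in $\hat g$, so
\[
v(1/g)=\deg g-v(\hat g)\geq\deg g-\mu(g)(d-\gamma).
\]
If $\mu(g)\geq2$, then by (a) the right side is at least $2(\gamma-\eta)>\gamma$. If $\mu(g)=1$ and $\deg g>d$, it again exceeds $\gamma$. By (b), the only remaining case is $\mu(g)=1$ and $\deg g=d$. Since $\cO/\hat z\cO$ is a DVR, we may then write $\hat g=u\hat z+r$, where $u\in\cO$ and $r$ is zero or a unit times $s^j$ with $j\geq1$. As $\mu(g)=1$, the element $u$ is a unit. By our supposition, $r\neq0$ and $j\leq d-2\eta-1<d-\gamma$. Therefore $v(\hat g)=j$ and $v(1/g)=d-j>\gamma$. This proves the claim.

The terms $1/g_i$ with $\mu(g_i)=0$ add up to an element of $\cO$, which by the claim has value exactly $\gamma$. But the values of $v$ on $\cO$ have the form $k+l(d-\gamma)$ with integers $k,l\geq0$. Since $d-\gamma>\gamma$ and $\gamma\notin\Z$, none of them equals $\gamma$.
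\end{proof}

For $z$ transversal, put $\cN(z)=z\cO+s^{-2\eta}\cO$. The point of the next result is that the unit $u$ does not depend on $x$.

\begin{prop}\label{pr:transfer}
Let $A$ have type $(d,\eta)$, and let $z$ be transversal of degree $d$. Suppose that $g\in A$ and $u\in\cO^\times$ satisfy $g-uz\in s^{-2\eta}\cO$. Let $x\in\cO[1/s]$ be such that $\deg x\leq d/2$ and $1/(z+x)\in R(A)$. Then there is $h\in A$ with
\[
\deg h\leq\max\{\deg x,2\eta\}\qquad\text{and}\qquad h-ux\in\cN(z).
\]
\end{prop}

\begin{proof}
The element $z+x$ is transversal of degree $d$. By Lemma~\ref{lem:gap}, there are $g'\in A$ and $u'\in\cO^\times$ with $g'-u'(z+x)\in s^{-2\eta}\cO$. Both $g$ and $g'$ are transversal of degree $d$. By (c), we may scale $g'$ and $u'$ by a constant so that $h:=g'-g$ has degree less than $d$. We have
\[
h=ux+(u'-u)(z+x)+r\qquad\text{with } r\in s^{-2\eta}\cO.
\]
Let $e=\max\{\deg x,2\eta\}$, so that $e\leq d/2$. Lemma~\ref{lem:read}, applied with $z+x$, gives $\deg h\leq e$. The displayed equation now shows that $\deg(u'-u)\leq e-d$. Hence $(u'-u)x$ has degree at most $2e-d\leq0$, and so lies in $\cO$. Thus $h-ux=(u'-u)z+(u'-u)x+r\in\cN(z)$.
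\end{proof}

In Section~\ref{sec:main} we will approximate in both directions, by means of the following lemma.

\begin{lemma}\label{lem:sametype}
Let $D$ have type $(d,\eta)$, and let $T$ be a $K$-subalgebra of $\cO[1/s]$ with $R(T)=R(D)$. If $T$ satisfies Definition~\ref{def:type}(a), then $T$ has type $(d,\eta)$.
\end{lemma}

\begin{proof}
Condition (b) for $T$ follows from Lemma~\ref{lem:pole} with $A=D$. Let $f\in D$ be as in (c). Lemma~\ref{lem:pole} with $A=T$ and $y=f$ gives $z\in T$ with $\mu(z)>0$ and $\deg z\leq d$, whence $\deg z=d$.

Take any such $z$, and write $1/z=\sum1/g_i$ with $g_i\in D$. Sorting the terms by means of (b) and (c) gives $1/z=y_0+c/f+\epsilon$, where $y_0\in\cO$, $c\in K$ and $\deg\epsilon<-d$. It follows that $y_0\in s^d\cO$. Dividing by $s^d$ and reducing modulo $s$, we get
\[
1/\bar z-c/\bar f\in\cO/s\cO.
\]
Hence $c\neq0$, $\mu(z)=1$, and $c\bar z-\bar f$ has value at least $2$. If $z'$ is another such element, with constant $c'$, then $c\bar z-c'\bar z'$ has value at least $2$. If it were nonzero, $cz-c'z'\in T$ would have degree $d$ and $\mu\geq2$, which we have just excluded. So $\bar z'\in K\bar z$.
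\end{proof}

\section{Polynomial rings}

In this section, we recover $D=K[X_1,\ldots,X_n]$ from $R=R(D)$, where $K$ is any field and $n\geq2$ (see Theorem~\ref{thm:poly}). The competing domain is not assumed to be finitely generated, or even to contain $K$.

Following \cite{EG}, a domain is \emph{E-simple} if its nonzero Egyptian elements are units. If $E$ is the set of nonzero Egyptian elements of a domain $T$, then $E^{-1}T$ is E-simple and $R(E^{-1}T)=R(T)$ \cite[Proposition 2.2]{EGL}. If $T$ is E-simple, its units together with $0$ form a field $K'$. The maximal ideal $\m$ of $R(T)$ is then generated by the elements $1/t$ with $t\in T\setminus K'$, and $R(T)=K'\oplus\m$ \cite[Theorem 2.4]{EGL}. For $D$ itself, this holds with $K'=K$ \cite[Theorem 3.3]{EGL}.

Order the Laurent monomials first by total degree, and then lexicographically with $X_n>\cdots>X_1$. The \emph{leading term} of a nonzero rational function is the quotient of the leading terms of its numerator and denominator.

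\begin{lemma}\label{lem:vars}
Let $T$ be an E-simple domain with $R(T)=R$. Then $T$ has elements $x_1$ and $x_2$ with leading terms $X_1$ and $X_2$.
\end{lemma}

\begin{proof}
The nonzero elements of $\m$ have leading monomial at most $X_1^{-1}$. So the elements of $T\setminus K'$ have leading monomial at least $X_1$, and the isomorphism $K'\to R/\m=K$ sends each nonzero element to its leading term.

Let $J$ consist of $0$ and the elements of $\m$ with leading monomial less than $X_2^{-1}$. This is an ideal containing $\m^2$. The reciprocal of each nonconstant polynomial is congruent modulo $J$ to an element of $KX_1^{-1}+KX_2^{-1}$. Hence $X_1^{-1},X_2^{-1}$ form a basis of $\m/J$ over $R/\m$. In particular, if $t\in T\setminus K'$ and $1/t\notin J$, then the leading monomial of $t$ is $X_1$ or $X_2$.

These elements $1/t$ span $\m/J$, so some $x_1\in T$ has leading monomial $X_1$. Let $t\in T$ be any other element with this leading monomial. For a suitable nonzero $c\in K'$, the difference $c'=t-cx_1$ is zero or has smaller leading monomial, so $c'\in K'$. Then $1/t=x_1^{-1}(c+c'/x_1)^{-1}\in x_1^{-1}R$. Such reciprocals span only a line in $\m/J$, so some $x_2\in T$ has leading monomial $X_2$. Finally, scale $x_1$ and $x_2$ by elements of $K'$.
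\end{proof}

\begin{thm}\label{thm:poly}
Let $n\geq2$, and let $T$ be an integral domain with $R(T)=R(K[X_1,\ldots,X_n])$. If $E$ is the set of nonzero Egyptian elements of $T$, then $E^{-1}T=K[X_1,\ldots,X_n]$.
\end{thm}

\begin{proof}
We may assume that $T$ is E-simple. It suffices to show that $T\subseteq D$. Indeed, we then have $K'=K$, and Lemma~\ref{lem:vars}, applied to each ordering of the variables, shows that $T$ contains each $X_i$ up to an additive constant.

Suppose that $w=a/b\in T$, where $a,b\in D$ are coprime and $b\notin K$. After permuting the variables, we may assume that the form of highest total degree in $b$ is not a constant times a power of $X_1$. Take $x_1,x_2$ as in Lemma~\ref{lem:vars}. Let $M$ bound the total degrees of $a$, $b$, and the numerators and denominators of $x_1,x_2$. Let $N$ exceed the dimension of the space of polynomials of total degree at most $M$; in particular $N>M$.

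Give $X_1$ the weight $\omega_1=p$, and give $X_i$ the weight $\omega_i=p+(M+1)^{i-2}$ for $i\geq2$. Put $d=p(p+1)$. We choose the integer $p$ so large that:
\begin{enumerate}[(i)]
\item a monomial of total degree at most $N$ weighs less than every monomial of larger total degree, and
\item $(M+N)\omega_n\leq d/2$.
\end{enumerate}
By (i) and the choice of weights, on monomials of total degree at most $M$ the weight increases strictly with our monomial order.

Put $s=X_1/X_2$ and $U_i=s^{\omega_i}X_i$ for $i\geq2$, so that $X_1=s^{-p}U_2$. Let
\[
\cO=K[s,U_2,\ldots,U_n]_{(s,\,U_2-1)}.
\]
Then $(\cO,s)$ is a frame, and its degree is the weighted degree. The polynomial $f=X_2^p-X_1^{p+1}$ has degree $d$ and residue $U_2^p(1-U_2)$. For nonzero $g\in D$, the number $\mu(g)$ is the multiplicity of $f$ as a factor of the form of highest weight in $g$. It follows that $D$ has type $(d,0)$.

By (ii), the elements $a,b,x_1,x_2$ are units of $\cO[1/s]$. Also $\deg(x_i-X_i)<\omega_i$ for $i=1,2$. So
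\[
z=x_2^p-x_1^{p+1}\in T
\]
is transversal of degree $d$. Since $1/z\in R$, Lemma~\ref{lem:gap} provides $g\in D$ and $u\in\cO^\times$ with $g-uz\in\cO$. For $1\leq j\leq N$, the elements $x_1^j$ and $wx_1^j$ lie in $T$ and have degree at most $d/2$. Proposition~\ref{pr:transfer} therefore gives $h_j,h_j'\in D$ with
\[
h_j-ux_1^j\in\cN(z),\qquad h_j'-uwx_1^j\in\cN(z),
\]
where $\deg h_j\leq jp$ and $\deg h_j'\leq\deg w+jp$. Here $\deg w\geq0$, because $1/w\in R$.

Lemma~\ref{lem:read}, applied to $ux_1^j$, rules out $\deg h_j<jp$. By (i), it follows that the form of highest total degree in $h_j$ is a nonzero constant times $X_1^j$. Next, consider the polynomial
\[
c_j:=bh_j'-ah_j=b(h_j'-uwx_1^j)-a(h_j-ux_1^j)\in z\cO[1/s]+s^{-\deg a}\cO.
\]
It has degree less than $d$ by (ii), so $\deg c_j\leq\deg a$ by Lemma~\ref{lem:read}. By (i), the total degree of $c_j$ is at most $M$.

By the choice of $N$, there is a nontrivial relation $\sum_j\lambda_jc_j=0$ over $K$. Since $a$ and $b$ are coprime, $b$ divides $\sum_j\lambda_jh_j$. This polynomial is nonzero, and its form of highest total degree is a constant times a power of $X_1$. The same is then true of $b$, a contradiction.
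\end{proof}

\begin{cor}\label{cor:aut}
Let $D=K[X_1,\ldots,X_n]$ with $n\geq2$, and let $T$ be an E-simple domain. Every ring isomorphism $R(T)\to R(D)$ is induced by a unique ring isomorphism $T\to D$. In particular, $\Aut R(D)\cong\Aut D$.
\end{cor}

\begin{proof}
Extend the isomorphism to the fraction fields, and apply Theorem~\ref{thm:poly} to the image of $T$.
\end{proof}

\begin{rem}
For $n=1$, Guerrieri's theorem gives an isomorphism with a polynomial ring, but one cannot expect equality. If $K=\Q(\theta)$ with $\theta$ transcendental, then $R(K[X])=\Q[\theta,X^{-1}]_{(X^{-1})}$. The automorphism fixing $X$ and sending $\theta$ to $\theta+X^{-1}$ preserves this ring but not $K[X]$.
\end{rem}

\section{Dominant degrees}\label{sec:dom}

In this section, we introduce the domains to which the main theorem applies, and prove three lemmas needed for it. From now on $K$ is algebraically closed, an \emph{affine domain} is a finitely generated $K$-domain of positive dimension, and $\widetilde D$ is the normalization of $D$.

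Let $D=K[y_1,\ldots,y_N]$ be an affine domain with fraction field $F$. For $g\in D$, let $|g|$ be the least total degree of a polynomial in the $y_i$ that represents $g$, with $|0|=0$. A degree on $F$ is \emph{divisorial} if it equals $-\ord_Y$ for a prime divisor $Y$ on some normal projective variety with function field $F$.

\begin{defn}
A divisorial degree is \emph{dominant} for $D$ if there is a constant $C>0$ such that $|g|\leq C\deg g$ for all nonzero $g\in D$.
\end{defn}

This does not depend on the generators. A dominant degree is positive on $D\setminus K$, and the elements of $D$ of degree at most $e$ form a finite-dimensional space for each $e$.

The generators embed $\Spec D$ in $\A^N$. Let $\overline X$ be the normalization of its closure in $\PP^N$, and let $H$ be the pullback to $\overline X$ of the hyperplane at infinity. We say that $D$ has \emph{one divisor at infinity} if the support of $H$ is irreducible for some choice of generators.

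\begin{prop}\label{pr:dom}
For a divisorial degree $\deg$, the following are equivalent:
\begin{enumerate}
\item $\deg$ is dominant for $D$.
\item Every divisorial degree is bounded above on $D\setminus\{0\}$ by a positive multiple of $\deg$.
\item The same holds for $-\ord_Y$, for every component $Y$ of $H$.
\end{enumerate}
In particular, a domain with one divisor at infinity has a dominant degree. Moreover, a degree that is dominant for $D$ is dominant for every affine domain $T\subseteq\widetilde D$ with fraction field $F$.
\end{prop}

\begin{proof}
Any degree of $g$ is at most a fixed multiple of $|g|$, so (1) implies (2). Clearly (2) implies (3). Assume (3), and let $g\in D\setminus K$. Then $g$ has a pole along some component of $H$, so $\deg g\geq1$. Also $\dv g+lH\geq0$ with $l=C\deg g$, for a fixed integer $C$. Hence $gt^l$ is integral over the homogeneous coordinate ring $S=K[t,y_1t,\ldots,y_Nt]\subseteq D[t]$. The integral closure of $S$ in $D[t]$ is a finite $S$-module, so some fixed power $t^{C'}$ multiplies it into $S$. Thus $|g|\leq l+C'\leq(C+C')\deg g$, proving (1).

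For the last statement, choose $c\neq0$ with $c\widetilde D\subseteq D$. Applying the inequalities in (2) to $cg^m$ and letting $m\to\infty$ extends them to all nonzero $g\in\widetilde D$.
\end{proof}

\begin{example}\label{ex:one}
The following have one divisor at infinity.
\begin{enumerate}
\item The coordinate ring of the complement of an ample divisor with irreducible support in a normal projective variety.
\item Any domain with an exhaustive $\N$-filtration, starting with $K$, whose associated graded ring is an affine domain. Indeed, the $\mathrm{Proj}$ of the Rees algebra is a projective closure of $\Spec D$. Its divisor at infinity is defined by a principal prime ideal of the Rees algebra, so it is irreducible and the closure is regular at its generic point. (See \cite{Mon} for such completions.) This covers $\N$-graded affine domains with $D_0=K$, and hypersurfaces with irreducible leading form, such as $\mathrm{SL}_m$ for $m\geq2$.
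\item Any non-Egyptian affine domain of dimension one \cite[Theorem 2.1]{SpiC}.
\end{enumerate}
\end{example}

\begin{lemma}\label{lem:bezout}
Let $Y$ be a prime divisor on a normal projective model $W$ of $F$, and suppose that $\deg=-\ord_Y$ is dominant for $D$. Let $\sigma\in F$ have $\ord_Y\sigma=1$, and let $Z$ be a prime divisor on the normalization $\widetilde Y$ of $Y$. Then there is a constant $C$ such that
\[
\ord_Z\bigl((\sigma^{\deg g}g)|_{\widetilde Y}\bigr)\leq C\deg g\qquad\text{for all nonzero } g\in D.
\]
\end{lemma}

\begin{proof}
The elements of $D$ have poles along only finitely many prime divisors of $W$. By Proposition~\ref{pr:dom}, there is an effective divisor $\Delta$, containing $Y$ with multiplicity $1$, such that $\dv g+(\deg g)\Delta\geq0$ for all nonzero $g\in D$. We may enlarge $\Delta$ to a Cartier divisor without changing its multiplicity along $Y$. To do so, twist its ideal sheaf until it is globally generated, and take a section that generates it at the generic point of $Y$.

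Let $\Delta'$ be the pullback of $\Delta-\dv\sigma$ to $\widetilde Y$, and put $e=\deg g$. The pullback of $\dv g+e\Delta$ is the effective divisor $\dv((\sigma^eg)|_{\widetilde Y})+e\Delta'$. Its degree in a fixed projective embedding of $\widetilde Y$ is proportional to $e$, and bounds its coefficient at $Z$.
\end{proof}

\begin{lemma}\label{lem:general}
Let $\kappa/K$ be a finitely generated field extension. Let $V$ be a finite-dimensional $K$-subspace of $\kappa^2$ that spans $\kappa^2$ over $\kappa$. Then $\kappa v\cap V=Kv$ for all $v$ in a dense open subset of $V$.
\end{lemma}

\begin{proof}
Let $Z$ be a normal projective model of $\kappa$. For a prime divisor $P$ of $Z$, with local ring $(\cO_P,\m_P)$, let $\Lambda_P$ be the $\cO_P$-module generated by $V$. There is a dense open set $\Omega\subseteq Z$ on which the elements of $V$ are regular and every evaluation map $V\to K^2$ is onto. The set of pairs $(v,x)\in V\times\Omega$ with $v(x)=0$ has codimension $2$. So a general $v$ vanishes on no divisor of $\Omega$, and $v\notin\m_P\Lambda_P$ for all $P$ meeting $\Omega$. For each of the finitely many other $P$, the subspace $V\cap\m_P\Lambda_P$ is proper by Nakayama's lemma.

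Thus a general $v$ lies in no $\m_P\Lambda_P$. If $\psi\in\kappa$ and $\psi v\in V$, it follows that $\psi\in\cO_P$ for all $P$, whence $\psi\in K$.
\end{proof}

\begin{lemma}\label{lem:colength}
Let $a,b\in D$ be nonzero. Suppose that for each $g\in D\setminus K$ there are integers $j_p\to\infty$ and elements $h_p\in D$ with $|ag^{j_p}-bh_p|=o(j_p)$. Then the ideal $(bD:_Da)$ has finite codimension in $D$.
\end{lemma}

\begin{proof}
The homogenization of the ideal $(a,b)$ is finitely generated. So there are $c_1,\ldots,c_m\in(a,b)$ such that every $c\in(a,b)$ equals $\sum q_ic_i$ with $|q_i|\leq|c|$. Consequently $c\in aq+bD$ for some $q$ with $|q|\leq|c|+C$, where $C$ is fixed. Taking $c=ag^{j_p}-bh_p$, we find $q_p\in D$ with
\[
g^{j_p}-q_p\in(bD:_Da)\qquad\text{and}\qquad|q_p|=o(j_p).
\]
If the conclusion fails, the zero set of $(bD:_Da)$ contains an irreducible curve. Choose $g$ nonconstant on this curve, and a place of the curve at which $g$ has a pole. There $g^{j_p}$ has a pole of order at least $j_p$, while $q_p$ has a pole of order at most $o(j_p)$. But the two functions agree on the curve.
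\end{proof}

\section{Recovering an affine domain}\label{sec:main}

In this section, we prove our main theorem (Theorem~\ref{thm:main}). A general affine domain has no obvious substitute for the binomials $X_2^p-X_1^{p+1}$, which gave us type $(d,0)$. We instead construct frames in which $\eta/d$ tends to zero.

\begin{nota}\label{nota:main}
Let $D$ and $T$ be affine domains of dimension at least $2$ with $R(D)=R(T)$. Suppose that $\deg_0=-\ord_Y$ is dominant for $D$, where $Y$ is a prime divisor on a normal projective model $W$. By Lemma~\ref{lem:positive}, $\deg_0$ is positive on $T\setminus K$.

Fix finite sets of nonconstant generators for $D$ and $T$, and fix $\sigma\in F$ with $\ord_Y\sigma=1$. Choose a prime divisor $Z$ of $Y$ such that $W$ and $Y$ are smooth at the generic point of $Z$, and such that $Z$ lies on no component other than $Y$ of the divisors of $\sigma$ and the generators. Let $\cO_0$ be the local ring of $W$ along $Z$. Write its maximal ideal as $(\sigma,\rho)$, and let $\kappa$ be its residue field. Then $(\cO_0,\sigma)$ is a frame with degree $\deg_0$, and we write $\mu_0$ for its function $\mu$. The generators of $D$ and $T$ are units of $\cO_0[1/\sigma]$. Put
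\[
\tau=\sup\{\mu_0(g)/\deg_0g\mid g\in D\setminus K\}.
\]
This is finite by Lemma~\ref{lem:bezout}. It is positive because $\rho$ is a quotient of elements of $D$.

For an integer $p>\tau$, put $U=\sigma/\rho^p$. As $\sigma,\rho^p$ is a regular sequence, $\cO_0[U]/(\rho)$ is the polynomial ring $\kappa[U]$. For $\phi\in\kappa^\times$, let $\cO_\phi$ be the localization of $\cO_0[U]$ at the preimage of $(U-\phi)$. Then $(\cO_\phi,\rho)$ is a frame, and $\cO_0[1/\sigma]\subseteq\cO_\phi[1/\rho]$. Its degree $\deg_p$ and its residues $\bar y$ do not depend on $\phi$. For nonzero $y\in\cO_0[1/\sigma]$, the residue $\bar y$ lies in $\kappa[U,U^{-1}]$, and $\mu(y)$ is the multiplicity of $\phi$ as a root of $\bar y$. Thus $\mu(y)\leq\wid(y)$, where the \emph{width} $\wid(y)$ is the difference between the highest and lowest exponents in $\bar y$.

All asymptotic notation refers to $p\to\infty$.
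\end{nota}

\begin{lemma}\label{lem:compare}
Let $0\neq y\in\cO_0[1/\sigma]$, $m=\deg_0y$ and $i=\mu_0(y)$. Then
\[
pm-i\leq\deg_py\leq pm\qquad\text{and}\qquad\wid(y)\leq i/p.
\]
If $i<p$, then $\deg_py=pm-i$ and $\bar y\in\kappa^\times U^{-m}$.
\end{lemma}

\begin{proof}
Write $\sigma^my=\sum c_{jk}\sigma^j\rho^k=\sum c_{jk}U^j\rho^{pj+k}$, a finite sum with $c_{jk}\in\cO_0^\times$. The lowest pure power of $\rho$ in the first sum is $\rho^i$. So the minimum $e$ of the numbers $pj+k$ lies between $0$ and $i$. The terms attaining it have distinct exponents $j$, with $0\leq j\leq e/p$. Hence $\deg_py=pm-e$, and $U^m\bar y$ is a polynomial of degree at most $i/p$. If $i<p$, only the term $\rho^i$ attains the minimum.
\end{proof}

Put $d^*=p(p-\tau)/\tau$. By Lemma~\ref{lem:compare} and the definition of $\tau$, every nonzero $y\in D$ satisfies
\begin{equation}\label{eq:bounds}
(p-\tau)\deg_0y\leq\deg_py\leq p\deg_0y\qquad\text{and}\qquad\deg_py\geq d^*\wid(y).
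\end{equation}
The next lemma shows that the constant $d^*$ is asymptotically sharp.

\begin{lemma}\label{lem:binomial}
Let $A$ be $D$ or $T$. Let $x\in A\setminus K$, and suppose that $\lambda=\mu_0(x)/\deg_0x$ is positive. For large $p$ there are $y,y'\in A$ with
\[
\deg_py=\deg_py'\leq p^2/\lambda+O(p),
\]
whose residues are monomials in $U$ with consecutive exponents.
\end{lemma}

\begin{proof}
Let $x'$ be one of the generators of $A$, so that $\mu_0(x')=0$. After replacing $x$ and $x'$ by powers, we may assume that $\deg_0x=\deg_0x'=m$. Put $i=\mu_0(x)=\lambda m$, and write $p=qi+r$ with $0\leq r<i$. Write $\sigma=a_1/b_1$ and $\rho=a_2/b_2$ with $a_k,b_k\in A$, and set
\[
y=x^qa_2^rb_1,\qquad y'=(x')^qb_2^ra_1.
\]
For large $p$, the last assertion of Lemma~\ref{lem:compare} applies to each of the six fixed elements $x,x',a_k,b_k$. Its conclusion is multiplicative, so it also holds for $y$ and $y'$. The quotient $y/y'=(x/x')^q\rho^r/\sigma$ has $\deg_0=1$ and $\mu_0=p$. So $\deg_py=\deg_py'$, and the residues are as claimed. Finally, $\deg_0y=qm+O(1)=p/\lambda+O(1)$.
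\end{proof}

\begin{lemma}\label{lem:Tbounds}
The inequalities \eqref{eq:bounds} also hold for all nonzero $y\in T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compare}, it suffices to show that $\mu_0(x)\leq\tau\deg_0x$ for all $x\in T\setminus K$. Otherwise, Lemma~\ref{lem:binomial} applies to $T$ with some $\lambda>\tau$. The residue of the resulting element $y-y'\in T$ has a root $\phi\in\kappa^\times$. Since $1/(y-y')\in R(D)$, Lemma~\ref{lem:pole} in the frame $(\cO_\phi,\rho)$ gives $g\in D$ with $\wid(g)\geq1$ and $\deg_pg\leq p^2/\lambda+O(p)$. For large $p$ this is less than $d^*$, contradicting \eqref{eq:bounds}.
\end{proof}

\begin{prop}\label{pr:frames}
For all large $p$, there are $\phi\in\kappa^\times$ and integers
\[
d=(1+o(1))\,p^2/\tau,\qquad\eta=o(p^2)
\]
such that both $D$ and $T$ have type $(d,\eta)$ in the frame $(\cO_\phi,\rho)$.
\end{prop}

\begin{proof}
Let $V_e$ consist of $0$ and the residues of the elements $g\in D$ with $\deg_pg=e$. This is a $K$-subspace of $\kappa[U,U^{-1}]$. By \eqref{eq:bounds} and dominance, it is finite-dimensional, and it is zero for $e<0$. Let $d$ be the least $e$ for which $V_e$ contains two elements that are linearly independent over $\kappa$. Lemma~\ref{lem:binomial}, with $\lambda$ arbitrarily close to $\tau$, shows that $d$ exists and that $d\leq(1+o(1))p^2/\tau$.

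A general element of $V_d$ involves every power of $U$ that occurs in $V_d$. Its width is therefore at least $1$, so $d\geq d^*$ by \eqref{eq:bounds}. Its width is also at most $d/d^*$, which is less than $2$ for large $p$. Hence, for some $l$, the space $V_d$ lies in $\kappa U^l+\kappa U^{l+1}$ and spans it over $\kappa$. Put $\eta=\lceil d-d^*\rceil$. Then $\eta\geq0$ and $\eta=o(p^2)$, so $d>4\eta+1$ for large $p$.

For each $e<d$, the nonzero elements of $V_e$ are proportional over $\kappa$. So only finitely many elements of $\kappa^\times$ are roots of a nonzero element of some $V_e$ with $e<d$. The elements of $V_d$ vanishing at any one of these form a proper subspace. Using Lemma~\ref{lem:general} as well, we can choose $v\in V_d$ of width $1$ such that $\kappa v\cap V_d=Kv$ and the root $\phi\in\kappa^\times$ of $v$ is none of these finitely many elements.

In the frame $(\cO_\phi,\rho)$, the ring $D$ satisfies conditions (b) and (c) of Definition~\ref{def:type} by the choice of $v$. Both $D$ and $T$ satisfy (a), by \eqref{eq:bounds} and Lemma~\ref{lem:Tbounds}. Lemma~\ref{lem:sametype} completes the proof.
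\end{proof}

\begin{prop}\label{pr:conductor}
In the setting of Notation~\ref{nota:main}, for every $w\in T$ the ideal $\{g\in D\mid gw\in D\}$ has finite codimension in $D$.
\end{prop}

\begin{proof}
We may assume $w\neq0$. Write $w=a/b$ with $a,b\in D$, and fix $g\in D\setminus K$. We verify the hypothesis of Lemma~\ref{lem:colength}. Let $p$ be large, and work in the frame $(\cO,\rho)=(\cO_\phi,\rho)$ of Proposition~\ref{pr:frames}. Both $\deg_pw$ and $\deg_pb$ lie between $0$ and $\deg_pa=O(p)$.

Let $z\in T$ be transversal of degree $d$. By Lemma~\ref{lem:gap}, there are $f\in D$ and $u\in\cO^\times$ with $f-uz\in\rho^{-2\eta}\cO$. Then also $z-u^{-1}f\in\rho^{-2\eta}\cO$, and $\cN(f)=\cN(z)$. Put
\[
j=\left\lfloor\frac{d}{4p\deg_0g}\right\rfloor=(1+o(1))\frac{p}{4\tau\deg_0g},
\]
so that $\deg_p(g^j)\leq d/4$.

Since $1/(f+g^j)\in R(T)$, Proposition~\ref{pr:transfer} for the ring $T$, the transversal element $f$ and the unit $u^{-1}$ gives $t\in T$ with
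\[
\deg_pt\leq d/4\qquad\text{and}\qquad t-u^{-1}g^j\in\cN(z).
\]
Now $wt\in T$ has degree at most $d/2$, and $1/(z+wt)\in R(D)$. So Proposition~\ref{pr:transfer} for $D$, $z$ and $u$ gives $h\in D$ with
\[
\deg_ph\leq d/2\qquad\text{and}\qquad h-uwt\in\cN(z).
\]
The two units cancel, and we obtain
\[
c:=ag^j-bh=a(g^j-ut)-b(h-uwt)\in z\cO[1/\rho]+\rho^{-2\eta-\deg_pa}\cO.
\]
We have $c\in D$ and $\deg_pc\leq d/2+O(p)<d$. Lemma~\ref{lem:read} therefore gives $\deg_pc\leq2\eta+\deg_pa=o(p^2)$. By \eqref{eq:bounds} and dominance, $|c|=o(p)=o(j)$, as required.
\end{proof}

\begin{thm}\label{thm:main}
Let $D$ and $T$ be affine domains over an algebraically closed field, with $R(D)=R(T)$. If $D$ has a dominant degree, then $D\cap T$ has finite codimension in both $D$ and $T$, and $\widetilde D=\widetilde T$.
\end{thm}

\begin{proof}
First let $\dim D=1$. A dominant degree is nonpositive on $R(D)$, so $D$ and $T$ are not Egyptian. By \cite[Theorem 2.1]{SpiC}, each has exactly one place at infinity, whose valuation ring is the integral closure of $R(D)$. The intersection of the valuation rings of all other places is then both $\widetilde D$ and $\widetilde T$. Since $D$ and $T$ have finite codimension in this ring, we are done.

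Now let $\dim D\geq2$, and let $w\in T$. By Proposition~\ref{pr:conductor}, $w$ lies in the localization of $\widetilde D$ at every height one prime, so $w\in\widetilde D$. The same proposition shows that the class of $w$ lies in the largest submodule of finite length of the Noetherian $D$-module $\widetilde D/D$. Hence $T\subseteq\widetilde D$, and $T/(D\cap T)$ is finite-dimensional. By Proposition~\ref{pr:dom}, $T$ also has a dominant degree, so we may interchange $D$ and $T$.
\end{proof}

\section{Singular points and isomorphisms}

In this section, we show that the finite-dimensional ambiguity in Theorem~\ref{thm:main} disappears in dimension at least $3$ when there is one divisor at infinity. We then pass from equalities to isomorphisms, and give examples that mark the limits of our results.

\begin{thm}\label{thm:exact}
Let $D$ be an affine domain of dimension at least $3$ with one divisor at infinity. If $T$ is an affine domain with $R(T)=R(D)$, then $T=D$.
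\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, $T\subseteq\widetilde D$. Take $\overline X$ and $H$ as in Section~\ref{sec:dom}, with $H=rY$ for a prime divisor $Y$. Then $\overline X\setminus Y=\Spec\widetilde D$. Put $\deg=-\ord_Y$, and let $\widetilde Y$ be the normalization of $Y$. Fix $y\in D\cup T$; we show that $y\in D\cap T$.

For $d=rl$, the elements of $D$ of degree at most $d$ are sections of $\cO_{\overline X}(lH)$, so they cut out a linear system on $\widetilde Y$. It has no base points, since it contains the system cut out by the forms of degree $l$ on $\PP^N$. For large $l$, it maps $\widetilde Y$ birationally onto its image. Indeed, generators of the field $K(Y)$ can be written as restrictions of fractions $a_i/b$, with $a_i,b\in D$ all of the same degree. Multiplying all of these by $b^{r-1}$ and by a power of an element of degree $r$ makes that degree any large multiple of $r$.

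Choose such a $d>\max\{\deg y,1\}$. Since $\dim Y\geq2$, Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou} shows that a general $f\in D$ of degree $d$ cuts out a reduced irreducible divisor $Z$ on $\widetilde Y$. We may assume that $\overline X$ and $Y$ are smooth at the image of its generic point. The local ring $\cO$ of $\overline X$ there, together with a local equation $s$ of $Y$, is a frame in which $f$ is transversal.

In this frame $\widetilde D$ has type $(d,0)$. Indeed, if $0\neq g\in\widetilde D$ has degree $e$, then $g^r$ is a section of $\cO_{\overline X}(eH)$ whose divisor on $\widetilde Y$ contains $r\mu(g)Z$. Comparing projective degrees gives $e\geq rl\mu(g)=d\mu(g)$. If $e=d$ and $\mu(g)>0$, then $g$ cuts out exactly $Z$, so $\bar g\in K\bar f$.

Let $A$ be $D$ or $T$. We claim that if $z\in\widetilde D$ is transversal of degree $d$ and $1/z\in R(A)$, then $z\in A$. Write $1/z$ as a sum of reciprocals from $A$, and apply Lemma~\ref{lem:gap} to the ring $\widetilde D$. This gives a transversal $g\in A$ of degree $d$ with $g\in z\cO+\cO$. For a suitable $c\in K^\times$, the element $g-cz\in\widetilde D$ has degree less than $d$. By Lemma~\ref{lem:read} its degree is at most $0$, so it is a constant. This proves the claim.

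The claim shows that $f\in D\cap T$. So $f+y$ lies in one of $D$ and $T$, and by the claim it lies in both. Hence $y\in D\cap T$.
\end{proof}

\begin{cor}\label{cor:iso}
Let $D$ and $T$ be affine domains, and suppose that one of the following holds:
\begin{enumerate}
\item $D$ has a dominant degree, and $D$ and $T$ are normal.
\item $D$ has a dominant degree, $\dim D\geq2$, and $D$ and $T$ are Cohen--Macaulay.
\item $D$ has one divisor at infinity, and $\dim D\geq3$.
\end{enumerate}
Then every ring isomorphism $R(T)\to R(D)$ is induced by a unique ring isomorphism $T\to D$. In particular, $\Aut R(D)\cong\Aut D$.
\end{cor}

\begin{proof}
Extend the isomorphism to the fraction fields. In each of them, $K$ is the set of elements that are $m$th powers for all $m\geq1$, so $K$ is mapped onto $K$. Replacing $T$ by its image, we may assume that $R(T)=R(D)$, and we must show that $T=D$. Cases (1) and (3) follow from Theorems~\ref{thm:main} and~\ref{thm:exact}. In case (2), let $w\in T$. By Proposition~\ref{pr:conductor}, there is a regular sequence $x,y$ in $D$ with $xw,yw\in D$, and this forces $w\in D$. So $T\subseteq D$. Then $T$ has a dominant degree by Proposition~\ref{pr:dom}, and the reverse inclusion follows by symmetry.
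\end{proof}

\begin{cor}\label{cor:cones}
Let $Y,Y'\subseteq\PP^N$ be irreducible projective varieties of dimension at least $2$, with homogeneous coordinate rings $D,D'$. Then $R(D)\cong R(D')$ as $K$-algebras if and only if $Y$ and $Y'$ are projectively equivalent.
\end{cor}

\begin{proof}
By Example~\ref{ex:one} and Corollary~\ref{cor:iso}, the first condition holds exactly when $D\cong D'$ as $K$-algebras. By a theorem of Bell and Zhang \cite{BZ}, connected graded algebras that are finitely generated in degree one and isomorphic as algebras are isomorphic as graded algebras. A graded isomorphism $D\cong D'$ exists exactly when $Y$ and $Y'$ are projectively equivalent.
\end{proof}

\begin{example}\label{ex:curves}
Theorem~\ref{thm:exact} fails in dimension one. Let $q\in K[X]$ be quadratic, and let $D_q=K+qK[X]$. Recall that $V=R(K[X])$ equals $K[X^{-1}]_{(X^{-1})}$ \cite{Eps}. The nonconstant elements of $D_q$ have degree at least $2$, and $R(D_q)\supseteq q^{-1}V$. Hence $R(D_q)=K+X^{-2}V$ for every $q$. Taking $q=X^2$ and $q=X(X-1)$, we see that the cuspidal and nodal cubics have the same reciprocal complement.
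\end{example}

\begin{example}\label{ex:nodom}
In Theorem~\ref{thm:main}, the dominant degree cannot be replaced by the assumption that all Egyptian elements are constant. We use pullbacks, as in \cite[Section 5]{Gue} and \cite{EG}. Let $S$ be the coordinate ring of an elliptic curve with two points removed, and let $L=\Frac S$. Then $R(S)=L$ by \cite[Theorem 2.1]{SpiC}. Choose $t\in S$ such that $S$ is finite over $K[t]$. For a nonzero ideal $I$ of $S$, put
\[
D_I=K[t]\oplus IX\oplus I^2X^2\oplus\cdots\subseteq S[IX].
\]
The normal domain $S[IX]$ is finite and birational over $D_I$. So $D_I$ is an affine domain, with normalization $S[IX]$.

Since $R(S)=L$, the ring $R(S[IX])$ equals $R(L[X])$, a DVR with maximal ideal $\n=X^{-1}R(L[X])$. For $0\neq a\in I$ we have $aXS[IX]\subseteq D_I$, so $\n\subseteq R(D_I)$. It follows that
\[
R(D_I)=R(K[t])+\n,
\]
which does not depend on $I$. Moreover, $D_I\cap R(D_I)=K[t]\cap R(K[t])=K$. However, the canonical bundle of $\Spec S[IX]$ is the pullback of $I$, so it is trivial exactly when $I$ is principal. Since $S$ has nonprincipal ideals, the normalizations of the $D_I$ are not all isomorphic.
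\end{example}

\section{Questions}

We end with some cases that our methods leave open.

\begin{question}
Does Theorem~\ref{thm:exact} hold in dimension $2$?
\end{question}

By Proposition~\ref{pr:conductor}, two surfaces giving a counterexample could differ at only finitely many points. By Corollary~\ref{cor:iso}, they could not both be Cohen--Macaulay.

\begin{question}
Does Theorem~\ref{thm:main} hold for an arbitrary E-simple domain $T$? Is there a version over an arbitrary field?
\end{question}

For polynomial rings in at least two variables, both answers are yes, by Theorem~\ref{thm:poly}. In general we used the finite generation of $T$ to find one frame with $T\subseteq\cO[1/s]$.

\begin{question}
Which normal affine domains without a dominant degree are determined by their reciprocal complements? Are there nonisomorphic normal affine domains that have only constant Egyptian elements and the same reciprocal complement?
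\end{question}

The domains in Example~\ref{ex:nodom} are not normal.

\begin{thebibliography}{GLO26}

\bibitem[BZ17]{BZ}
Jason Bell and James J. Zhang, \emph{An isomorphism lemma for graded rings}, Proc. Amer. Math. Soc. \textbf{145} (2017), 989--994.

\bibitem[EE26]{EE}
Jesse Elliott and Neil Epstein, \emph{Additive subgroups of a module that are saturated with respect to a subset of the ring}, The ideal theory and arithmetic of rings, monoids, and semigroups, Contemp. Math., Amer. Math. Soc., 2026.

\bibitem[Eps25]{Eps}
Neil Epstein, \emph{The unit fractions from a Euclidean domain generate a DVR}, Ric. Mat. (2025).

\bibitem[EG26]{EG}
Neil Epstein and Lorenzo Guerrieri, \emph{An introduction to reciprocal complements of integral domains}, arXiv:2512.20801.

\bibitem[EGL25]{EGL}
Neil Epstein, Lorenzo Guerrieri, and K. Alan Loper, \emph{The reciprocal complement of a polynomial ring in several variables over a field}, Pacific J. Math. \textbf{338} (2025), 267--293.

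\bibitem[Gue25]{Gue}
Lorenzo Guerrieri, \emph{The reciprocal complements of classes of integral domains}, J. Algebra \textbf{682} (2025), 188--214.

\bibitem[GLO26]{GLO}
Lorenzo Guerrieri, K. Alan Loper, and Greg Oman, \emph{From ancient Egyptian fractions to modern algebra}, J. Algebra Appl. (2026).

\bibitem[Jou83]{Jou}
Jean-Pierre Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progress in Mathematics, vol.~42, Birkh\"auser, 1983.

\bibitem[Mon10]{Mon}
Pinaki Mondal, \emph{Projective completions of affine varieties via degree-like functions}, arXiv:1012.0835.

\bibitem[Spi25]{SpiC}
Dario Spirito, \emph{The reciprocal complement of a curve}, arXiv:2501.10094.

\bibitem[Spi26]{SpiS}
Dario Spirito, \emph{The reciprocal complement of a surface}, arXiv:2604.19253.

\end{thebibliography}

\end{document}
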